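\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\tA}{\tilde{\mathbb A}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{prop}[lemma]{\sc Proposition}
\newtheorem{fact}[lemma]{\sc Fact}
\theoremstyle{definition}
\newtheorem{rema}{\sc Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-rotations of the annulus and maps of finite order]
{Pseudo-rotations of the annulus and maps of finite order:\\
a short proof of a theorem of Bramham and Zhang}
\author{Claude}
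\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bramham and Zhang that, for a Baire
generic $\alpha$, the smooth area preserving pseudo-rotations of the annulus
with rotation number $\alpha$ are exactly the $C^\infty$-limits of area
preserving conjugates of the rotation $R_\alpha$. The idea is to let the
rotation number tend to a rational. Under a bound on derivatives, the
pseudo-rotations then subconverge to a map of finite order, and only this one
map has to be linearized.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Let $\A=\R/\Z\times[0,1]$ carry the area form $\omega=dx\wedge dy$. By a
{\it pseudo-rotation} we mean an $\omega$-preserving $C^\infty$-diffeomorphism
of $\A$, isotopic to the identity and without periodic points. Such a map $f$
has a rotation number $\rho(f)\in(0,1)\setminus\Q$, see Section
\ref{SS:prot}. For $\alpha\in(0,1)\setminus\Q$ let
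$R_\alpha(x,y)=(x+\alpha,y)$, and put
\begin{align*}
F^\infty_\A(\alpha)&:=\big\{f \mid f \text{ is a pseudo-rotation and }
   \rho(f)=\alpha\big\},\\
O^\infty_\A(\alpha)&:=\big\{hR_\alpha h^{-1}\mid
   h\in\diff^\infty(\A,\omega)\big\}.
\end{align*}
Here $\diff^\infty(\A,\omega)$ is the group of smooth diffeomorphisms that
preserve $\omega$ and each boundary circle.\footnote{The condition on the
boundary is implicit in \cite{BZ}: the map $(x,y)\mapsto(-x,1-y)$ preserves
$\omega$ but conjugates $R_\alpha$ to $R_{1-\alpha}$.}
The purpose of this note is to give a simple proof of the main result of
\cite{BZ}.

\begin{thm}[Bramham--Zhang]\label{T:main}
There is a dense $G_\delta$ subset $\cA$ of $(0,1)\setminus\Q$ such that
\[
F^\infty_\A(\alpha)=\overline{O^\infty_\A(\alpha)}
\qquad\text{for every }\alpha\in\cA,
\]
where the bar denotes the $C^\infty$-closure in $\diff^\infty(\A)$.
\end{thm}

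We prove both inclusions, and we use no statement from \cite{BZ}. The existence
of $\rho(f)$ is needed to formulate the theorem. Beyond that, we quote only
Brouwer's lemma on free discs and the textbook results on smoothing and
classifying compact surfaces. These are stated in Section \ref{SS:facts}.

\subsection{Related literature}

\subsubsection{The proof in \cite{BZ}}
Bramham and Zhang work with a given pseudo-rotation $f$ whose rotation number
has three consecutive large gaps in its sequence $(q_n)$ of continued fraction
denominators. Using Guillou's version of the plane translation theorem and a
renormalization, they find an arc with $q_{n+1}$ disjoint iterates and with
controlled geometry. They perturb $f$ to a periodic map permuting these arcs,
and conjugate that map to a rational rotation, with bounds on the conjugacy.
Finally they replace the rational angle by $\alpha$ and restore area
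preservation by the Dacorogna--Moser theorem.

We keep two features of their argument: approximants are obtained by changing
the angle of a periodic map, and $\cA$ is a countable intersection over orders
of differentiability and bounds on derivatives. Compactness also appears in
\cite[Section 3]{BZ}, where it gives uniform bounds on arcs for a family of
fixed point free maps. What is different here is that compactness produces the
periodic map itself. As a result we need no arcs, renormalization, continued
fractions or closing perturbation, and no bounds on conjugacies.

\subsubsection{Other approximation results}
Limits of conjugates of rotations were introduced by Anosov and Katok
\cite{AK} as a source of examples. Bramham \cite{B1} proved that every smooth
pseudo-rotation of the disc is a $C^0$-limit of periodic diffeomorphisms, and
Le Calvez \cite{L} gave a finite dimensional approach to this result. As
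reported in \cite{BZ}, Avila and Krikorian have announced the conclusion of
Theorem \ref{T:main} for every non-Brjuno $\alpha$, by means of fine estimates
on high iterates. Our argument, like that of \cite{BZ}, gives no explicit
arithmetic condition.

\subsubsection{Sources of the ingredients}
Lemma \ref{L:displacement} is the annulus version of the displacement estimate
of Avila, Fayad, Le Calvez, Xu and Zhang \cite[Corollary B]{AFLXZ}, which they
used to extend the rigidity theorem of \cite{B2} and which is also basic to
\cite{BZ}. We include a proof, in which a count of areas in the strip takes
the place of their use of return times and Kac's lemma.

Proposition \ref{P:linearize} is assembled from classical ideas. The
linearization of periodic surface maps goes back to Brouwer, Ker\'ekj\'art\'o
and Eilenberg, see \cite{CK}. Conjugating a map of the strip to a translation
by recognizing its quotient as an annulus is a standard device; it is pointed
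out, for instance, at the end of \cite[Section 2]{BCLP}. In place of Moser's
theorem \cite{M} we use the explicit triangular map of Knothe \cite{K} and
Rosenblatt \cite{R}. This also provides the smoothing of area preserving maps
for which one would otherwise quote Zehnder \cite{Z}.

\subsection{Outline of the construction}
Fix a rational $p/q$. Let $f_n$ be pseudo-rotations, bounded in $C^{r+2}$,
whose rotation numbers $\alpha_n$ tend to $p/q$. A subsequence converges in
$C^{r+1}$ to an area preserving map $g$. The estimate of Section
\ref{S:displacement} forces $g^q=\Id$. By Section \ref{S:finite order} we
have $g=h^{-1}R_{p/q}h$, where $h$ is a $C^r$-limit of maps
$h_n\in\diff^\infty(\A,\omega)$. Thus the two sequences
\[
f_n\qquad\text{and}\qquad h_n^{-1}R_{\alpha_n}h_n
\]
have the same limit $g$, so the $C^r$-distance between them tends to zero.

Hence, for a given bound on derivatives and a given precision, approximation
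is possible for all rotation numbers in some neighborhood of $p/q$. These
neighborhoods make up an open dense set, and in Section \ref{S:approximants}
we conclude by Baire's theorem.

\section{Preliminaries}

\subsection{The strip and the $C^r$-topology}
We work on the universal cover $\tA=\R\times[0,1]$ of $\A$. Write
$\pr(x,y)=x$, $T_t(x,y)=(x+t,y)$ and $T=T_1$. Fractions $p/q$ are always in
lowest terms, with $q\geq1$.

For $1\leq r\leq\infty$, let $\cD^r$ be the group of orientation preserving
$C^r$-diffeomorphisms of $\tA$ that commute with $T$, and let $\cD^r_\omega$ be
the subgroup of those with Jacobian $1$. The elements of $\cD^r$ are the lifts
of the $C^r$-diffeomorphisms of $\A$ that preserve the orientation and each
boundary circle. In particular $\cD^\infty_\omega$ consists of the lifts of
elements of $\diff^\infty(\A,\omega)$.

If $F,G\in\cD^r$, then $F-G:\tA\to\R^2$ is $1$-periodic in $x$. For such a
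periodic map $U$ and finite $r\geq0$ we set
\[
\norm{U}_r:=\max_{0\leq j\leq r}\ \sup_{z\in\tA}|D^jU(z)|,
\]
using the Euclidean norm and the associated operator norms. For
$1\leq r<\infty$ we give $\cD^r$ the metric $\norm{F-G}_r$. By the chain rule
and uniform continuity, composition and inversion are continuous in $\cD^r$.

\subsection{Rotation numbers}\label{SS:prot}
We say that a point $z\in\tA$ has {\it speed} $\beta$ under $F\in\cD^1$ if
$\pr(F^k(z))/k\to\beta$ as $k\to+\infty$. If $F$ lifts a pseudo-rotation $f$,
then all points have one and the same speed $\rho(F)$, and this number is
irrational \cite{F,FH}. By definition $\rho(f)$ is the fractional part of
$\rho(F)$. Exactly one lift satisfies $\rho(F)=\rho(f)$.

\subsection{Two classical facts}\label{SS:facts}
The first is Brouwer's lemma. It is the case of a single disc in
\cite[Proposition 1.3]{F}.

\begin{fact}\label{F:Brouwer}
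Let $\Phi$ be an orientation preserving homeomorphism of the plane without
fixed points, and let $D$ be an open topological disc with
$\Phi(D)\cap D=\emptyset$. Then the discs $\Phi^k(D)$, $k\in\Z$, are pairwise
disjoint.
\end{fact}

The second is found in \cite[Chapters 2 and 9]{H}. Surfaces may have boundary.

\begin{fact}\label{F:surfaces}
Let $1\leq k<\infty$.
\begin{enumerate}
\item A compact connected orientable $C^k$-surface with fundamental group $\Z$
is $C^k$-diffeomorphic to $\A$.
\item Every $C^k$-diffeomorphism of $\A$ is a $C^k$-limit of
$C^\infty$-diffeomorphisms.
\end{enumerate}
\end{fact}

Item (1) combines the existence of a compatible smooth structure with the
classification of compact smooth surfaces.

\section{A displacement estimate}\label{S:displacement}

\begin{lemma}[cf.\ \cite{AFLXZ}]\label{L:displacement}
Let $F$ be an $L$-Lipschitz lift of a pseudo-rotation, and let
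$\alpha=\rho(F)$. If $|q\alpha-p|\leq1/4$, then
\begin{equation}\label{E:displacement}
\norm{F^q-T^p}_0\leq 2(1+L^q)\,|q\alpha-p|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi:=T^{-p}F^q$ and $\tau:=|q\alpha-p|>0$. The map $\Phi$ preserves area
and orientation and is $L^q$-Lipschitz. It has no fixed point, and every point
has speed $q\alpha-p$ under $\Phi$. Let $z_0\in\tA$. Since
$\sqrt\tau\leq1/2$, there is an open round disc $D\subset\R\times(0,1)$ of
radius $\sqrt\tau$ whose closure contains $z_0$.

We claim that $\Phi(D)$ meets $D$. If not, then Fact \ref{F:Brouwer}, applied
in the open strip, shows that the iterates of $D$ are pairwise disjoint. For
$C>0$ consider the Borel set
\[
D_C:=\big\{z\in D \ \big|\ |\pr(\Phi^k(z))|\leq C+\tfrac32\tau k
\ \text{ for all }k\geq0\big\}.
\]
As every point has speed of absolute value $\tau$, these sets increase to $D$
when $C\to\infty$. The $N$ sets $\Phi^k(D_C)$, $0\leq k<N$, are disjoint, have
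equal area, and lie in the rectangle $\{|x|\leq C+\frac32\tau N\}$. Therefore
\[
N\,\omega(D_C)\leq 2C+3\tau N .
\]
Letting $N\to\infty$ and then $C\to\infty$ gives $\omega(D)\leq3\tau$. But
$\omega(D)=\pi\tau$, and this contradiction proves the claim.

Now choose $w\in D$ with $\Phi(w)\in D$. Then
\[
|\Phi(z_0)-z_0|\leq|\Phi(z_0)-\Phi(w)|+|\Phi(w)-z_0|
\leq(L^q+1)\cdot2\sqrt\tau .
\]
Since $\Phi-\Id=F^q-T^p$, this proves \eqref{E:displacement}.
\end{proof}

\section{Linearization of maps of finite order}\label{S:finite order}
The next statement concerns a single map, and no estimate on the conjugacy is
claimed or needed.

\begin{prop}\label{P:linearize}
Let $1\leq r<\infty$, and let $G\in\cD^{r+1}_\omega$ satisfy $G^q=T^p$ for a
fraction $p/q$. Then
\[
G=H^{-1}T_{p/q}H
\]
for some $H\in\cD^r$ which is a limit in $\cD^r$ of elements of
$\cD^\infty_\omega$.
\end{prop}

\begin{proof}
{\bf Step 1: A conjugacy, ignoring area.}
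Choose $a,b\in\Z$ with $ap+bq=1$, and let $S:=G^aT^b\in\cD^{r+1}_\omega$. Since
$G$ and $T$ commute and $G^q=T^p$,
\begin{equation}\label{E:root}
S^q=T^{ap+bq}=T,\qquad S^p=G^{ap+bq}=G.
\end{equation}
If $S^j(z)=z$ for some $z$, then $T^j(z)=S^{jq}(z)=z$, so $j=0$. Thus the group
$\langle S\rangle$ is infinite cyclic and acts freely on $\tA$, and the finite
group $\langle S\rangle/\langle T\rangle$ acts freely on $\A$ by orientation
preserving $C^{r+1}$-diffeomorphisms. It follows that $\tA/\langle S\rangle$ is
a compact connected orientable $C^{r+1}$-surface, with universal cover $\tA$
and fundamental group $\Z$.

By Fact \ref{F:surfaces}(1) there is a $C^{r+1}$-diffeomorphism from this
surface to the annulus $\tA/\langle T_{1/q}\rangle$. A lift $K:\tA\to\tA$ of it
conjugates one deck group to the other, so $KSK^{-1}=T_{\pm1/q}$. Composing $K$
on the left with $(x,y)\mapsto(-x,y)$ if necessary, we get
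\begin{equation}\label{E:K}
KS=T_{1/q}K .
\end{equation}
Composing on the left with $(x,y)\mapsto(x,1-y)$ if necessary, which does not
affect \eqref{E:K}, we may also assume that $K$ preserves orientation. By
\eqref{E:root} and \eqref{E:K} we have $KT=TK$. Hence $K\in\cD^{r+1}$.

\smallskip

{\bf Step 2: Correcting the Jacobian.}
In this step $K$ is any element of $\cD^{r+1}$. The function
$\lambda:=\det D(K^{-1})$ is positive, of class $C^r$ and $1$-periodic in $x$.
Its integral over $[0,1]^2$ is the area of $\A$, namely $1$. Define
\[
m(y):=\int_0^1\lambda(s,y)\,ds,\qquad
\Psi_K(x,y):=\Big(\frac1{m(y)}\int_0^x\lambda(s,y)\,ds,\ \int_0^ym(t)\,dt\Big).
\]
The second component of $\Psi_K$ is an increasing diffeomorphism of $[0,1]$.
For fixed $y$, the first is an increasing diffeomorphism of $\R$ commuting with
$x\mapsto x+1$. The derivative of $\Psi_K$ is triangular, with diagonal entries
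$\lambda/m$ and $m$. So $\Psi_K\in\cD^r$ and $\det D\Psi_K=\lambda$, and the
chain rule gives
\[
\Psi_K\circ K\in\cD^r_\omega .
\]
The formula also shows that $K\mapsto\Psi_K$ is continuous from $\cD^{r+1}$ to
$\cD^r$, and that $\Psi_K$ is smooth whenever $K$ is.

\smallskip

{\bf Step 3: Conclusion.}
Take $K$ from Step 1 and set $H:=\Psi_K\circ K$. Since
$K^{-1}T_{1/q}=SK^{-1}$ and $\det DS=1$, the function $\lambda$ is
$1/q$-periodic in $x$. Hence $\int_x^{x+1/q}\lambda(s,y)\,ds=m(y)/q$, which
says that $\Psi_K$ commutes with $T_{1/q}$. By \eqref{E:K} we obtain
$HS=T_{1/q}H$, and so $G=S^p=H^{-1}T_{p/q}H$.

Finally, by Fact \ref{F:surfaces}(2) there are $K_n\in\cD^\infty$ converging to
$K$ in $\cD^{r+1}$. By Step 2, the maps $\Psi_{K_n}\circ K_n$ belong to
$\cD^\infty_\omega$ and converge to $H$ in $\cD^r$.
\end{proof}

\section{Construction of approximants}\label{S:approximants}
We first state the approximation result near one rational and deduce Theorem
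\ref{T:main} from it.

\begin{thm}\label{T:near rational}
For all integers $r\geq1$, $M\geq2$ and every fraction $p/q$, there is
$\delta=\delta(r,M,p/q)>0$ with the following property. If $F$ is a lift of a
pseudo-rotation with
\[
\norm{F-\Id}_{r+2}\leq M\qquad\text{and}\qquad|q\rho(F)-p|<\delta,
\]
then there is $H\in\cD^\infty_\omega$ with
$\norm{F-H^{-1}T_{\rho(F)}H}_r<1/M$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main}]
After decreasing $\delta$ we may assume that
\begin{equation}\label{E:delta}
\delta(r,M,p/q)\leq M^{-3q}.
\end{equation}
The set
\[
\cU(r,M):=\bigcup_{p/q\in\Q}
\big\{\alpha\in\R\ \big|\ |q\alpha-p|<\delta(r,M,p/q)\big\}
\]
is open and contains $\Q$. By Baire's theorem,
\[
\cA:=\big((0,1)\setminus\Q\big)\cap\bigcap_{r\geq1,\ M\geq2}\cU(r,M)
\]
is a dense $G_\delta$ subset of $(0,1)\setminus\Q$. Fix $\alpha\in\cA$.

\smallskip

{\bf The inclusion $F^\infty_\A(\alpha)\subset\overline{O^\infty_\A(\alpha)}$.}
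Let $f\in F^\infty_\A(\alpha)$, and let $F$ be its lift with $\rho(F)=\alpha$.
Given $r\geq1$, choose an integer $M\geq\max\{2,r,\norm{F-\Id}_{r+2}\}$. Since
$\alpha\in\cU(r,M)$, Theorem \ref{T:near rational} gives
$H_r\in\cD^\infty_\omega$ with
\[
\norm{F-H_r^{-1}T_\alpha H_r}_r<1/r .
\]
The maps $H_r^{-1}T_\alpha H_r$ descend to elements of $O^\infty_\A(\alpha)$,
and these converge to $f$ in the $C^\infty$-topology as $r\to\infty$.

\smallskip

{\bf The inclusion $\overline{O^\infty_\A(\alpha)}\subset F^\infty_\A(\alpha)$.}
This is known for every irrational $\alpha$, see \cite[Section 1.1]{BZ}. For
$\alpha\in\cA$ it follows quickly from Lemma \ref{L:displacement}.

Let $f_n\in O^\infty_\A(\alpha)$ converge to $f$ in $\diff^\infty(\A)$. Then
$f$ preserves $\omega$ and is isotopic to the identity. Each $f_n$ is a
pseudo-rotation with a lift $F_n$ that is conjugate to $T_\alpha$ in
$\cD^\infty$. In particular $\rho(F_n)=\alpha$ and $0<\pr(F_n(0,0))<1$. So,
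along a subsequence, $F_n$ converges in $\cD^1$ to a lift $F$ of $f$, and the
$F_n$ have a common Lipschitz constant $L$.

Let $M\geq\max\{2,L\}$ be an integer. As $\alpha\in\cU(1,M)$, by
\eqref{E:delta} there is $p/q$ with $|q\alpha-p|<M^{-3q}<1/4$. Applying Lemma
\ref{L:displacement} to $F_n$ and letting $n\to\infty$ gives
\[
\norm{F^q-T^p}_0\leq2(1+M^q)M^{-3q/2}\leq4M^{-1/2}.
\]
Suppose that some point has speed $\beta$ under $F$. Under $T^{-p}F^q$ it has
speed $q\beta-p$, so $|q\beta-p|\leq\norm{F^q-T^p}_0$. Hence
\[
|\beta-\alpha|\leq|q\beta-p|+|q\alpha-p|\leq5M^{-1/2}.
\]
Since $M$ can be arbitrarily large, $\beta=\alpha$. A periodic point of $f$
would lift to a point with rational speed, so $f$ has none. Thus $f$ is a
pseudo-rotation, and $\rho(f)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:near rational}]
Suppose that for some $r$, $M$ and $p/q$ there is no such $\delta$. Then there
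are lifts $F_n$ of pseudo-rotations with $\norm{F_n-\Id}_{r+2}\leq M$ and
$\alpha_n:=\rho(F_n)\to p/q$, such that
\begin{equation}\label{E:far}
\norm{F_n-H^{-1}T_{\alpha_n}H}_r\geq1/M
\qquad\text{for all $n$ and all }H\in\cD^\infty_\omega .
\end{equation}
We apply the Arzel\`a--Ascoli theorem to the periodic maps $F_n-\Id$. Along a
subsequence, $\norm{F_n-G}_{r+1}\to0$ for some $C^{r+1}$-map $G:\tA\to\tA$. This
map commutes with $T$ and has Jacobian $1$.

Each $F_n$ is $(M+1)$-Lipschitz and $q$ is fixed, so Lemma
\ref{L:displacement} gives $\norm{F_n^q-T^p}_0\to0$. Therefore
\[
G^q=T^p .
\]
In particular $G$ has the $C^{r+1}$ inverse $T^{-p}G^{q-1}$, and so
$G\in\cD^{r+1}_\omega$.

By Proposition \ref{P:linearize} there are $H_n\in\cD^\infty_\omega$ converging
in $\cD^r$ to a map $H_\infty$ with $G=H_\infty^{-1}T_{p/q}H_\infty$. Since the
group operations of $\cD^r$ are continuous,
\[
H_n^{-1}T_{\alpha_n}H_n\longrightarrow H_\infty^{-1}T_{p/q}H_\infty=G
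\qquad\text{in }\cD^r .
\]
But $F_n\to G$ in $\cD^r$ as well, which contradicts \eqref{E:far}.
\end{proof}

\begin{rema}
The convergents $p_n/q_n$ of $\alpha\in(0,1)$ satisfy $0\leq p_n\leq q_n$ and
$|q_n\alpha-p_n|<1/q_{n+1}$. So the condition on the rotation number in Theorem
\ref{T:near rational} is met as soon as there is one gap $q_{n+1}>P(q_n)$,
where $P(q)$ is the largest value of $1/\delta(r,M,p/q)$ over the fractions in
$[0,1]$ with denominator $q$. The approximation then loses two derivatives. The
corresponding uniform statement in \cite[Section 5]{BZ} asks for three
consecutive gaps and loses eight.
\end{rema}

\end{document}
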